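\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=.9in]{geometry}
\usepackage[bookmarks=false]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Traveling waves and the sharp interface limit of the Ising game}
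\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Ising game} of Feldman, Kim and Palmer is a potential mean-field game whose sharp interface limit is an anisotropic space-time perimeter. Its surface tension was known only through a cell problem in $d+1$ variables. We prove their conjecture that it is the energy of a planar traveling wave, and we do so for every nonnegative kernel with finite first moment. The wave is unique up to translation, and the surface tension is a uniformly convex $C^1$ norm. This norm is $C^{1,1}$ exactly when the kernel has a finite second moment, and minimizing interfaces are then regular outside a small singular set.

We also extend the $\Gamma$-convergence theorem to arbitrary initial data and arbitrary integrable terminal costs, with explicit boundary terms. Finally we let the temperature approach its critical value together with the interaction range, and obtain a Euclidean Plateau problem in space-time. The main tool is a pointwise calibration identity built from the traveling wave.
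\end{abstract}

\maketitle

\section{Introduction}

This article identifies the macroscopic cost of the \emph{Ising game} introduced by Feldman, Kim and Palmer \cite{FKP}, and derives it for all data. We first recall the setting and the earlier results. The main result is summarized in Section~\ref{s.intro-main}.

\subsection{Motivation}
In the Ising game each player has a fixed position and a spin $\pm1$. Players pay to alter the rate at which their spins flip, and they gain from agreeing with other players within a distance of order $\lambda$. When the interaction is strong enough there are two optimal constant equilibria, with mean spins $\pm\fs$. As $\lambda\to0$ the population separates into these two phases, and the interface between them minimizes a surface energy in space-time.

The density of this energy is the price of moving a front in a given direction at a given speed. To use the limit problem, one needs to be able to compute this price. To say anything about the shape of optimal fronts, one needs to know whether it is convex and how regular it is.

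\subsection{Macroscopic limit}
The sharp interface limit was established in \cite[Theorem 4.1]{FKP}, for an initial state $s_0$ and a terminal cost $g$ subject to
\begin{equation}\label{e.olddata}
|s_0|\le\fs,\qquad |g|\le\beta^{-1}\artanh\fs .
\end{equation}
The surface tension $\bar L$ is defined there by a periodic cell problem and is shown to be upper semicontinuous. Under a hypothesis on the Fourier transform of the kernel, the cell problem is reduced to two variables \cite[Proposition 3.11]{FKP}. The conjecture following that proposition is that, under the same hypothesis, one-dimensional traveling waves suffice. The continuity of $\bar L$, the regularity of the interface and the behavior near the critical temperature are also posed as open questions. (We use the numbering of the arXiv version.)

Much more is known for static nonlocal energies, which contain no time derivative. Alberti and Bellettini proved $\Gamma$-convergence \cite{AB2} and the optimality of one-dimensional profiles \cite{AB1}. Uniqueness of the profile is treated in \cite{Alberti,CCELM}. Bellettini, Butt\`a and Presutti \cite{BBP} proved that the Wulff shape of an anisotropic model of this type is smooth and strictly convex. For local energies, the limit with boundary terms goes back to Modica \cite{Modica1,Modica2} and to Owen, Rubinstein and Sternberg \cite{ORS}. The critical behavior of a spatially homogeneous, discounted Ising game was recently studied in \cite{HKK}.

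\subsection{Main result, outline, and open questions}\label{s.intro-main}
Let $\Omega=(0,T)\times\T^d$. The mean spin $s:\Omega\to[-1,1]$ is driven by flip rates $a_\pm\ge0$ through
\begin{equation}\label{e.dyn}
\lambda\,\partial_\tau s=a_-\frac{1-s}2-a_+\frac{1+s}2,\qquad s(0,\cdot)=s_0 .
\end{equation}
The cost to be minimized is
\begin{equation}\label{e.cost}
\cC^\lambda(s,a_\pm)=\frac1\lambda\int_\Omega\Big[\frac1\beta\sum_\pm a_\pm(\log a_\pm-1)\frac{1\pm s}2-\frac12\,s\,(J^\lambda*s)-\Lambda\Big]dz\,d\tau+\int_{\T^d}g\,s(T,\cdot)\,dz .
\end{equation}
Here $J^\lambda=\lambda^{-d}J(\cdot/\lambda)$ and $\hat J=\int J$. The constant $\Lambda=-\frac{\hat J}2-\frac1{2\beta^2\hat J}$ is the running cost of the equilibria $\pm\fs$, where $\fs=(1-\beta^{-2}\hat J^{-2})^{1/2}$.

The following statement summarizes Theorems \ref{t.wave}, \ref{t.elliptic}, \ref{t.main} and \ref{t.critical}.

\begin{theorem}\label{t.summary}
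Let $J\ge0$ be integrable with finite first moment, and let $\beta\hat J>1$. For every measurable $s_0:\T^d\to[-1,1]$ and every $g\in L^1(\T^d)$, the costs $\cC^\lambda$ are equicoercive and $\Gamma$-converge in $L^1(\Omega)$ to
\begin{equation}\label{e.Vbar}
\bar V(\bar s)=\int_{\T^d}V^{init}\big(s_0,\bar s(0,\cdot)\big)dz+\int_{\T^d}V^{end}\big(\bar s(T,\cdot),g\big)dz+\int_\Sigma\sigma(\nu)\,d\cH^d .
\end{equation}
Here $\bar s\in BV(\Omega;\{\pm\fs\})$ has jump set $\Sigma$, with normal $\nu$ pointing into $\{\bar s=\fs\}$, and the boundary costs are given by \eqref{e.bdry}. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\sigma(\nu)$ is the energy of a planar traveling wave, unique up to translation, and $\sigma=\bar L$.
\item $\sigma$ is a uniformly convex norm, of class $C^1$ away from the origin. It is locally $C^{1,1}$ there if and only if $J$ has a finite second moment.
\item Suppose that $J$ has a finite second moment, that $\beta\hat J\to1$ and that $\lambda/\fs\to0$. For $H^1$ data of size $\fs$, the renormalized costs $\Gamma$-converge to a functional whose interfacial term is the Euclidean area after a linear change of the space variable.
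\end{enumerate}
\end{theorem}

Part (a) proves the conjecture of \cite{FKP} without the Fourier hypothesis and without any symmetry or monotonicity of $J$. Part (b) gives partial regularity of minimizing interfaces (Corollary~\ref{c.min}). The first moment condition is necessary for a finite surface tension, and the condition $\lambda/\fs\to0$ is necessary for phase separation (Remarks \ref{r.moment} and \ref{r.range}).

The central step is Proposition~\ref{p.calib}. Given a traveling wave, it writes the energy density of an \emph{arbitrary} field as a null Lagrangian plus a nonnegative remainder. Integration over a period cell gives (a), and a lower bound on the remainder gives uniform convexity. Integration against a test function gives the $\Gamma$-liminf inequality, so the blow-up and patching arguments of \cite{FKP} are not needed.

The identity is a Weierstrass calibration for the field of translates of the wave. A general theory of such calibrations for nonlocal functionals is due to Cabr\'e, Erneta and Felipe-Navarro \cite{CEF1,CEF2}. In the static case the identity is closely related to the duality in \cite{AB1} and to the transport viewpoint of \cite{CCELM}. What we add is an explicit form adapted to the game, estimates on the wave that are uniform in the space-time direction, and the consequences listed above.

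Section~\ref{s.energy} studies the macroscopic energy, Section~\ref{s.main} proves the $\Gamma$-convergence, and Section~\ref{s.critical} treats the critical regime. We do not address higher regularity of $\sigma$, rates of convergence, or the general Lagrangians and nearest-neighbor interactions proposed in \cite{FKP}.

\section{Ising game and macroscopic energy}\label{s.energy}

We assume throughout:
\begin{enumerate}[label=(A\arabic*)]
\item $J\ge0$ and $0<\hat J<\infty$;
\item $\int_{\R^d}|h|J(h)\,dh<\infty$;
\item $\beta\hat J>1$.
\end{enumerate}
The cost depends only on the even part of $J$, so we take $J$ to be even. We write
\[
\kappa=(\beta\hat J)^{-1},\qquad\rho(s)=\sqrt{1-s^2},\qquad I=[-\fs,\fs],\qquad\delta_hs(\tau,z)=s(\tau,z+h)-s(\tau,z).
\]
In particular $\rho(\pm\fs)=\kappa$.

\subsection{The double-well form of the cost}
Define the potential, the kinetic energy, and the Legendre transform of the latter in $v$, by
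\[
W(s)=\frac{\hat J}2(\rho(s)-\kappa)^2,\qquad K(s,v)=\frac1\beta\int_0^{|v|}\frac{|v|-r}{\sqrt{r^2+\rho(s)^2}}\,dr,\qquad K^*(s,p)=\frac{\rho(s)}\beta(\cosh\beta p-1).
\]
Then $K_v=\beta^{-1}\arsinh(v/\rho)$ and $K_{vv}=\beta^{-1}(v^2+\rho^2)^{-1/2}$. For $s\in I$ we have
\begin{equation}\label{e.Kbounds}
K(0,v)\le K(s,v)\le\kappa^{-1}K(0,v),\qquad K(s,2v)\le4K(s,v),\qquad W(s)\asymp(\fs-|s|)^2,
\end{equation}
and $K(0,\cdot)$ is superlinear. The energy density and the energy are
\[
e_\lambda(s)=\frac1\lambda\Big[W(s)+K(s,\lambda\partial_\tau s)+\frac14\int_{\R^d}J(h)(\delta_{\lambda h}s)^2dh\Big],\qquad\cG^\lambda(s)=\int_\Omega e_\lambda(s).
\]
Truncating the values of $s$ to $I$ does not increase $e_\lambda(s)$.

We call $s:\Omega\to[-1,1]$ \emph{admissible} if $\partial_\tau s\in L^1(\Omega)$ and $s(0,\cdot)=s_0$. For such $s$, let $\cC^\lambda(s)$ be the minimum of \eqref{e.cost} over all controls satisfying \eqref{e.dyn}. The next lemma is the decomposition found in \cite[Proposition 3.2 and Corollary 3.4]{FKP}. We include a proof in order to cover the values $s=\pm1$ and to fix the constant in $K$. This is the term denoted there by $\frac1{2\beta}\Psi$, and the numerical factor in $\Psi$ should be read accordingly.

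\begin{lemma}\label{l.decomp}
Let $\Phi(s)=(1+s)\log(1+s)+(1-s)\log(1-s)$. For admissible $s$,
\[
\cC^\lambda(s)=\cG^\lambda(s)+\int_{\T^d}\Big[g\,s(T,\cdot)+\frac{\Phi(s(T,\cdot))-\Phi(s_0)}{2\beta}\Big]dz .
\]
\end{lemma}

\begin{proof}
For $|s|<1$ let $\vartheta=\artanh s=\Phi'(s)/2$. The Hamiltonian of the control problem is
\[
\beta^{-1}(\cosh\beta P-s\sinh\beta P)=\beta^{-1}\rho\cosh(\beta P-\vartheta).
\]
By Legendre duality, the least control cost at velocity $v=\lambda\partial_\tau s$ is $\beta^{-1}(\vartheta v-\rho)+K(s,v)$. On $\{|s|=1\}$ we have $v=0$ a.e., and the same formula holds with $\vartheta v=0$. Next, $-\rho/\beta-\hat Js^2/2-\Lambda=W(s)$, and
\[
-\frac12\int_{\T^d}s\,(J^\lambda*s)=-\frac{\hat J}2\int_{\T^d}s^2+\frac14\int_{\T^d}\int J(h)(\delta_{\lambda h}s)^2dh .
\]

It remains to integrate $\vartheta\,\partial_\tau s$. If $\cG^\lambda(s)<\infty$, then
\[
|\vartheta v|\le\beta K(s,v)+\beta K^*(s,\vartheta/\beta)\le\beta K(s,v)+1
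\]
is integrable. The chain rule for $\Phi(s)$ then follows by truncating $\vartheta$. Conversely, if $\cC^\lambda(s)<\infty$, the positive part of $\vartheta v$ is integrable. The integrals of $\vartheta v$ with $\vartheta$ truncated are uniformly bounded, so the negative part is integrable too. Hence $\cG^\lambda(s)<\infty$.
\end{proof}

Set
\[
G(s)=\frac1\beta\int_0^s\Big|\log\frac{\rho(r)}\kappa\Big|dr,\qquad v_0(s)=\frac{|\fs^2-s^2|}{2\kappa}.
\]
The function $G$ is continuous on $[-1,1]$. Direct computation gives $K^*(s,G'(s))=W(s)$ and $K_p^*(s,G'(s))=v_0(s)$ for $|s|<1$. Therefore
\begin{equation}\label{e.young}
W(s)+K(s,v)\ge G'(s)|v|,\qquad\text{with equality when }|v|=v_0(s).
\end{equation}
In particular, for a.e.\ $z$ and all $\tau_1<\tau_2$,
\begin{equation}\label{e.line}
\int_{\tau_1}^{\tau_2}e_\lambda(s)(\tau,z)\,d\tau\ge\big|G(s(\tau_2,z))-G(s(\tau_1,z))\big| .
\end{equation}

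\subsection{Macroscopic energy}
For $a,b\in[-1,1]$ and $g\in\R$ we define the boundary costs
\begin{equation}\label{e.bdry}
\begin{aligned}
V^{init}(a,b)&=|G(a)-G(b)|-\frac{\Phi(a)}{2\beta},\\
V^{end}(b,g)&=\min_{|r|\le1}\Big\{|G(r)-G(b)|+gr+\frac{\Phi(r)}{2\beta}\Big\}.
\end{aligned}
\end{equation}

Let $\cA$ be the set of measurable $q:\R\to[-1,1]$ with $q(\xi)\to\pm\fs$ as $\xi\to\pm\infty$. Let $\cA_R$ be the set of those $q\in\cA$ that take values in $I$ and equal $\pm\fs$ for $\pm\xi\ge R$. For $\nu=(c,\eta)\in\R\times\R^d$ put
\[
F_\nu(q)=\int_\R\Big[W(q)+K(q,cq')+\frac14\int_{\R^d}J(h)\big(q(\xi+h\cdot\eta)-q(\xi)\big)^2dh\Big]d\xi,\qquad\sigma(\nu)=\inf_{\cA}F_\nu .
\]
If $c\neq0$ we set $F_\nu(q)=\infty$ unless $q\in W^{1,1}_{loc}$. If $c=0$ the kinetic term is absent. Rescaling $\xi$ shows that $\sigma$ is positively one-homogeneous. It is even in $c$ and in $\eta$.

The surface tension of \cite{FKP} is defined for $|\nu|=1$ by
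\begin{equation}\label{e.cell}
\bar L(\nu)=\lim_{R\to\infty}\ \inf\ \frac1{|\square|}\int_{\square+\R\nu}e_1(s).
\end{equation}
The infimum is over all $d$-dimensional cubes $\square\subset\nu^\perp$ and all $\square$-periodic $C^1$ functions $s:\R^{d+1}\to(-1,1)$ with $s(y)=\pm\fs$ for $\pm\nu\cdot y\ge R$.

\begin{theorem}\label{t.wave}
For every $\nu\ne0$ the functional $F_\nu$ has a minimizer $q_\nu\in\cA$, unique up to translation. It is of class $C^1$ and $q_\nu'>0$. If $|\nu|=1$, then $\bar L(\nu)=\sigma(\nu)$.
\end{theorem}

For a unit vector $e\in\R^d$, the number $\sigma(c,e)$ is the cost per unit time of a front with normal $e$ and speed $c$. So Theorem~\ref{t.wave} contains the formula conjectured in \cite{FKP}. By \eqref{e.system} below, $s(t,x)=q_\nu(ct+\eta\cdot x)$ is a traveling wave solution of the Nash system of the game.

\begin{theorem}\label{t.elliptic}
The function $\sigma$ is a norm on $\R^{d+1}$, of class $C^1$ away from the origin. There is $C=C(J,\beta)$ such that
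\begin{equation}\label{e.elliptic}
\sigma(\nu')-\sigma(\nu)-\nabla\sigma(\nu)\cdot(\nu'-\nu)\ge C^{-1}|\nu'-\nu|^2\qquad\text{whenever }|\nu|=|\nu'|=1 .
\end{equation}
Moreover, $\sigma\in C^{1,1}_{loc}(\R^{d+1}\setminus\{0\})$ if and only if $\int|h|^2J(h)\,dh<\infty$.
\end{theorem}

Both theorems are proved in Section~\ref{s.proofs}.

\begin{remark}\label{r.explicit}
By \eqref{e.young}, the wave in the time direction and its energy are
\[
q_{(1,0)}(\xi)=\fs\tanh\frac{\fs\xi}{2\kappa},\qquad\sigma(1,0)=G(\fs)-G(-\fs)=\frac2\beta(\artanh\fs-\fs).
\]
The terminal layer is explicit as well. Let $g_*=\beta^{-1}\artanh\fs$. The function $|G(r)-G(\fs)|+\Phi(r)/2\beta$ is strictly convex. Its derivative is $\beta^{-1}\log\frac\kappa{1-r}$ for $r\ge-\fs$ and $\beta^{-1}\log\frac{1+r}\kappa$ for $r\le-\fs$. So the minimum in $V^{end}(\pm\fs,g)$ is attained at $\pm r_*(\pm g)$, where
\[
r_*(g)=1-\kappa e^{\beta g}\quad(g\le g_*),\qquad r_*(g)=\kappa e^{-\beta g}-1\quad(g\ge g_*).
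\]
Integrating in $g$ gives
\[
V^{end}(\fs,g)-V^{end}(-\fs,g)=\begin{cases}2g-\frac{2\kappa}\beta\sinh\beta g,&|g|\le g_*,\\ \pm\sigma(1,0),&\pm g\ge g_*.\end{cases}
\]
Thus the bounds \eqref{e.olddata} are exactly the thresholds at which the preference of the boundary for one phase reaches the cost of a full interface.
\end{remark}

\begin{remark}\label{r.moment}
Every $q\in\cA$ satisfies $\int(q(\xi+r)-q(\xi))^2d\xi\ge\fs^2(|r|-C_q)$. Hence $\sigma(c,\eta)=\infty$ if $\int|h\cdot\eta|J=\infty$. So (A2) is necessary for a finite surface tension.
\end{remark}

\subsection{Proofs}\label{s.proofs}
Constants in this subsection depend on $J$ and $\beta$, but not on the direction $\nu$. We start with a lemma which avoids any lower bound on $J$ near the origin.

\begin{lemma}\label{l.shift}
There are $r_0\in(0,1]$, $R_0$ and $C$, depending only on $J$, with the following property. For measurable $f:\R^d\to\R$ let
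\[
N_f(x)=\int_{|k|\le R_0}J(k)\big(f(x+k)-f(x)\big)^2dk .
\]
Then $|f(x+h)-f(x)|^2\le C\big(N_f(x)+N_f(x+h)\big)$ whenever $|h|\le r_0$.
\end{lemma}

\begin{proof}
Choose $R_0$ so that $E=\{k:|k|\le R_0,\ J(k)\ge1/R_0\}$ has positive measure. Choose $r_0$ so that $|E\cap(E+h)|\ge|E|/2$ for $|h|\le r_0$. For $k\in E\cap(E+h)$, both $k$ and $k-h$ lie in $E$, and
\[
|f(x+h)-f(x)|^2\le2|f(x+k)-f(x)|^2+2|f(x+h+(k-h))-f(x+h)|^2 .
\]
Now average over these $k$.
\end{proof}

\subsubsection{Construction of the wave}
Write $J_\eta q(\xi)=\int J(h)q(\xi+h\cdot\eta)\,dh$.

\begin{proposition}\label{p.exist}
Let $|\nu|=1$. Then $F_\nu$ has a minimizer $q\in\cA\cap C^1$ with $q(0)=0$ such that, for all $R>0$ and $0<a<\fs$,
\begin{equation}\label{e.uniform}
0<q'\le C,\qquad q'\ge C_R^{-1}\ \text{ on }[-R,R],\qquad|\{|q|\le a\}|\le C_a .
\end{equation}
The momentum $p=K_v(q,cq')$ is of class $C^1$ and satisfies
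\begin{equation}\label{e.EL}
cp'=-K_s^*(q,p)+W'(q)+\hat Jq-J_\eta q .
\end{equation}
Finally, $\sigma(\nu)$ is also the infimum of $F_\nu$ over $C^1\cap\bigcup_R\cA_R$.
\end{proposition}

\begin{proof}
{\bf Step 1: Compactly supported transitions.} Testing with one fixed Lipschitz profile and using (A2), we get $\sigma(\nu)\le C$. By truncation it suffices to consider profiles with values in $I$.

For large $n$ choose an odd $C^1$ map $j_n:I\to I$ with $0\le j_n'\le2$, equal to the identity on $[-\fs+\frac1n,\fs-\frac1n]$ and to $\pm\fs$ near $\pm\fs$. If $q\in\cA$ has values in $I$, then $j_n\circ q\in\cA_R$ for some $R$. By \eqref{e.Kbounds}, the integrand of $F_\nu(j_n\circ q)$ is at most a constant times that of $F_\nu(q)$. Dominated convergence gives
\begin{equation}\label{e.approx}
F_\nu(j_n\circ q)\to F_\nu(q).
\end{equation}
Hence $\inf_{\cA_R}F_\nu\downarrow\sigma(\nu)$ as $R\to\infty$. The last assertion of the proposition will follow from \eqref{e.approx} once we have a $C^1$ minimizer.

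\smallskip
{\bf Step 2: Monotone minimizers in $\cA_R$.} The sublevel sets of $F_\nu$ in $\cA_R$ are weak-$*$ compact in $L^\infty$. Indeed, if $c\ne0$, the superlinearity of $K$ makes the derivatives equi-integrable. Sequences then subconverge uniformly, and $F_\nu$ is lower semicontinuous by Tonelli's theorem and Fatou's lemma. If $c=0$, then $J_\eta$ is convolution with a function in $L^1(\R)$. Expanding the square writes $F_\nu$ on $\cA_R$ as the sum of the convex functional $-\beta^{-1}\int_{-R}^R\rho(q)$, a compact quadratic form on $L^2(-R,R)$, and a continuous affine functional. So $F_\nu$ is weak-$*$ lower semicontinuous in this case too.

Among the minimizers in $\cA_R$, choose $q_R$ with the least value of $\int_{-R}^Rq$. This is the minimal minimizer argument, as used for instance in \cite{CdlL}. We have
\[
F_\nu(q_1\wedge q_2)+F_\nu(q_1\vee q_2)\le F_\nu(q_1)+F_\nu(q_2).
\]
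Here the local terms on the two sides are equal, and for the nonlocal terms the inequality holds pointwise. Take $q_1=q_R$ and $q_2=q_R(\cdot+t)$ with $t>0$. Both $q_1\wedge q_2$ and $(q_1\vee q_2)(\cdot-t)$ belong to $\cA_R$, so both are minimizers. The choice of $q_R$ forces $q_1\wedge q_2=q_R$ a.e. Thus $q_R$ is nondecreasing.

Translate $q_R$ so that it changes sign at $0$. By Helly's theorem a subsequence converges pointwise, as $R\to\infty$, to a nondecreasing $q$. Fatou's lemma, together with Tonelli's theorem on compact intervals when $c\neq0$, gives $F_\nu(q)\le\sigma(\nu)$. Since $\int W(q)<\infty$, the limits of $q$ at $\pm\infty$ are $\pm\fs$. So $q$ minimizes $F_\nu$ in $\cA$.

\smallskip
{\bf Step 3: The equation.} We have $|q|\le\fs<1$, and $|K_s|+|K_v|\le C(1+|v|)$ for $s$ near $I$. We may therefore take the first variation. Since $K_s(q,cq')=-K_s^*(q,p)$, this gives \eqref{e.EL} in distributions. When $c=0$ we have $p=0$. In terms of $P=p+\beta^{-1}\artanh q$, equation \eqref{e.EL} and the relation $cq'=\rho(q)\sinh\beta p$ become
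\begin{equation}\label{e.system}
cq'=\sinh\beta P-q\cosh\beta P,\qquad cP'=\beta^{-1}\sinh\beta P-J_\eta q .
\end{equation}
As $F_\nu$ is even in $c$, we may assume $c\ge0$ for the remaining estimates.

Suppose $c>0$. By \eqref{e.EL}, $p$ is locally absolutely continuous, and then $q,P\in C^1$. We must have $|\sinh\beta P|\le\beta\hat J\fs=\fs/\kappa$, since otherwise the second equation in \eqref{e.system} makes $P$ blow up at a finite $\xi$. Hence $q'$ and $P'$ are bounded, and $q,P\in C^2$.

Suppose $c=0$. Then $\sinh\beta P=\beta J_\eta q$ obeys the same bound, and $q=\tanh\beta P$. The function $J_\eta q$ is the convolution of a bounded monotone function with an $L^1$ function. So $J_\eta q$, $P$ and $q$ are absolutely continuous.

\smallskip
{\bf Step 4: Uniform bounds.} Differentiating \eqref{e.system} gives
\[
cq''+Aq'=BP',\qquad-cP''+AP'=J_\eta q',
\]
where $A=\cosh\beta P\in[1,\kappa^{-1}]$ and $B=\beta(\cosh\beta P-q\sinh\beta P)\in[C^{-1},C]$. Variation of constants for bounded solutions yields
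\[
q'(\xi)=\int_0^\infty e^{-\int_0^tA(\xi-cr)dr}(BP')(\xi-ct)\,dt,\qquad P'(\xi)=\int_0^\infty e^{-\int_0^tA(\xi+cr)dr}J_\eta q'(\xi+ct)\,dt .
\]
These formulas also hold a.e.\ when $c=0$. Let $k_\alpha(t,h)=e^{-\alpha|t|}J(h)$ on $\R^{d+1}$. Since $q'\ge0$, substituting the second formula into the first gives
\begin{equation}\label{e.harnack}
C^{-1}\int k_{1/\kappa}(y)\,q'(\xi+\nu\cdot y)\,dy\le q'(\xi)\le C\int k_1(y)\,q'(\xi+\nu\cdot y)\,dy .
\end{equation}

For the upper bound, split $Ck_1$ into two nonnegative parts, one bounded with compact support and the other of mass at most $\frac12$. As $|\nu|=1$ and $\int q'=2\fs$, the first part contributes at most a constant $C_1$. Thus $q'\le C_1+\mathcal Kq'$, where $\mathcal K$ is a positive operator of norm at most $\frac12$ on both $L^1$ and $L^\infty$. Iteration gives $q'\le2C_1+\mathcal K^nq'$, and hence $q'\le2C_1$. When $c=0$ it follows that $J_\eta q'$ is continuous, so $q\in C^1$ in all cases. We translate $q$ so that $q(0)=0$.

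The last bound in \eqref{e.uniform} follows from $\int W(q)\le\sigma(\nu)\le C$. For the lower bound, note that $k=\min(k_{1/\kappa},1)$ is even, bounded, integrable and nonzero. So $k*k$ is continuous and positive at $0$. For each $R$, some convolution power of $k$ is therefore bounded below on $B_R$. Iterating the first inequality in \eqref{e.harnack}, we obtain
\[
q'(\xi)\ge C_R^{-1}\big(q(\xi+R/2)-q(\xi-R/2)\big).
\]
By the last bound in \eqref{e.uniform}, the bracket is at least $\fs$ once $R\ge2|\xi|+2C_{\fs/2}$. This proves \eqref{e.uniform}.
\end{proof}

\subsubsection{The calibration}
Fix a unit vector $\nu=(c,\eta)$, and let $q$ and $p$ be as in Proposition~\ref{p.exist}. Let $X=q^{-1}$. For $r\in\R$ and $|a|<\fs$ set
\[
\sT_ra=q(X(a)+r),\qquad\pi(a)=p(X(a)),
\]
and put $\sT_r(\pm\fs)=\pm\fs$ and $\pi(\pm\fs)=0$. The maps $\sT_r$ form a group of increasing homeomorphisms of $I$, and $\pi$ is bounded. For $a,b\in I$ and $v\in\R$ define
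\[
\Pi(b)=\int_{-\fs}^b\pi(m)\,dm,\qquad\phi_r(b)=\int_{-\fs}^b(m-\sT_{-r}m)\,dm,
\]
\[
D^0(a,v)=K(a,v)+K^*(a,\pi(a))-\pi(a)v,\qquad D_r(a,b)=\int_{\sT_ra}^b(\sT_{-r}m-a)\,dm .
\]
Note that $|\phi_r|\le4\fs^2$. Both $D^0$ and $D_r$ are nonnegative. For $|a|<\fs$, the first vanishes exactly when $v=cq'(X(a))$. The second vanishes exactly when $b=\sT_ra$.

\begin{proposition}\label{p.calib}
Let $u$ take values in $I$, with $\partial_\tau u\in L^1_{loc}$. Then, almost everywhere,
\begin{equation}\label{e.calib}
e_\lambda(u)=\partial_\tau\Pi(u)+\frac1{2\lambda}\int J(h)\,\delta_{\lambda h}\big[\phi_{h\cdot\eta}(u)\big]dh+\frac1\lambda\cD_\lambda(u),
\end{equation}
where
\[
\cD_\lambda(u)=D^0(u,\lambda\partial_\tau u)+\frac12\int J(h)\,D_{h\cdot\eta}\big(u(\tau,z),u(\tau,z+\lambda h)\big)dh\ \ge0 .
\]
\end{proposition}

\begin{proof}
Let $w_r(a)=D_r(a,a)$. Then
\begin{equation}\label{e.square}
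\tfrac12(b-a)^2=\phi_r(b)-\phi_r(a)-w_r(a)+D_r(a,b),
\end{equation}
because the two sides agree at $b=a$ and have the same derivative in $b$. The function $w_r$ is continuous on $I$ and vanishes at $\pm\fs$. In the interior of $I$ we have $w_r'(a)=\sT_ra+\sT_{-r}a-2a$. Put
\[
U(a)=\frac12\int J(h)\,w_{h\cdot\eta}(a)\,dh .
\]
Since $J$ is even, $U'(q)=J_\eta q-\hat Jq$. Using $K_p^*(q,p)=cq'$ and \eqref{e.EL}, we find
\[
\frac d{d\xi}K^*(q,p)=q'\big(K_s^*(q,p)+cp'\big)=\frac d{d\xi}(W-U)(q).
\]
Both $K^*(q,p)$ and $(W-U)(q)$ tend to zero along any sequence $\xi_n\to-\infty$ with $q'(\xi_n)\to0$, and such a sequence exists. Therefore
\begin{equation}\label{e.equi}
W(a)=U(a)+K^*(a,\pi(a))\qquad\text{for all }a\in I .
\end{equation}

Now apply \eqref{e.square} with $a=u(\tau,z)$, $b=u(\tau,z+\lambda h)$ and $r=h\cdot\eta$, and integrate against $J(h)/2$. Add $W(u)+K(u,\lambda\partial_\tau u)$ to both sides. By \eqref{e.equi}, the local terms on the right sum to $\lambda\pi(u)\partial_\tau u+D^0(u,\lambda\partial_\tau u)$. Dividing by $\lambda$ gives \eqref{e.calib}.
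\end{proof}

The flux of the null Lagrangian between the two phases is the vector
\[
\zeta(\nu)=\Big(\Pi(\fs),\ \frac12\int J(h)\,\phi_{h\cdot\eta}(\fs)\,h\,dh\Big)\in\R^{d+1}.
\]
Let $\nu'\ne0$, and let $\tilde q\in\cA$ have values in $I$ and $F_{\nu'}(\tilde q)<\infty$. Apply \eqref{e.calib} with $\lambda=1$ to $u(y)=\tilde q(\nu'\cdot y)$. Every term is then a function of $\xi=\nu'\cdot y$, and we integrate over $|\xi|\le R$. For a bounded function $f$ with limits $0$ at $-\infty$ and $m$ at $+\infty$, the integral $\int_{-R}^R(f(\xi+r)-f(\xi))\,d\xi$ is bounded by $2|r|\|f\|_\infty$ and tends to $rm$. So (A2) allows us to let $R\to\infty$, and we get
\begin{equation}\label{e.gap}
F_{\nu'}(\tilde q)=\zeta(\nu)\cdot\nu'+\int_\R\cD_1(u)\,d\xi .
\end{equation}
The remainder vanishes for $\nu'=\nu$ and $\tilde q=q$. Hence
\begin{equation}\label{e.support}
\sigma(\nu)=\zeta(\nu)\cdot\nu,\qquad\sigma(\nu')\ge\zeta(\nu)\cdot\nu'\quad\text{for all }\nu' .
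\end{equation}

\subsubsection{Proof of Theorem \ref{t.wave}}
By scaling we may assume $|\nu|=1$. Existence and regularity are contained in Proposition~\ref{p.exist}.

Let $\tilde q$ be another minimizer. It takes values in $I$, since otherwise truncation would lower its energy. By \eqref{e.gap}, $\cD_1(u)=0$ a.e.\ for $u(y)=\tilde q(\nu\cdot y)$.

If $c\ne0$, then $(X\circ\tilde q)'=1$ on the nonempty open set $\{|\tilde q|<\fs\}$. So a component of this set cannot have a finite endpoint, and $\tilde q$ is a translate of $q$.

If $c=0$, the function $f(x)=\sT_{-\eta\cdot x}\,\tilde q(\eta\cdot x)$ has $N_f=0$ a.e. By Lemma~\ref{l.shift} it equals a constant $a$ a.e., so $\tilde q(\xi)=\sT_\xi a$. The limits of $\tilde q$ exclude $a=\pm\fs$. Again $\tilde q$ is a translate of $q$.

The last assertion of Proposition~\ref{p.exist} provides planar competitors in \eqref{e.cell}, so $\bar L(\nu)\le\sigma(\nu)$. Conversely, let $s$ be any competitor and let $u$ be its truncation to $I$. Suppose $f$ is bounded and $\square$-periodic, equal to $0$ for $\nu\cdot y\le-R$ and to $m$ for $\nu\cdot y\ge R$. Averaging over cross sections gives
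\[
\int_{\square+\R\nu}\big(f(y+k)-f(y)\big)dy=|\square|\,m\,k\cdot\nu\qquad\text{for }k\in\R^{d+1}.
\]
If $f$ is also Lipschitz, it follows that $\int_{\square+\R\nu}\partial_\tau f=|\square|\,mc$. We apply these facts to $\phi_{h\cdot\eta}(u)$ and $\Pi(u)$, and integrate \eqref{e.calib}. Fubini's theorem applies by (A2), and we obtain
\[
\frac1{|\square|}\int_{\square+\R\nu}e_1(s)\ge\frac1{|\square|}\int_{\square+\R\nu}e_1(u)\ge\zeta(\nu)\cdot\nu=\sigma(\nu).
\]
Thus $\bar L(\nu)=\sigma(\nu)$.\hfill$\Box$

\subsubsection{Proof of Theorem \ref{t.elliptic}}
By \eqref{e.support}, $\sigma$ is a supremum of linear functions. It is even, and it is positive away from the origin because $\int W(q_\nu)>0$. So it is a norm.

\smallskip
{\bf Step 1: Differentiability.} Fix a unit vector $\nu$, let $q=q_\nu$, and set
\[
\omega(r)=\int(q(\xi+r)-q(\xi))^2d\xi .
\]
Then $\omega'(0)=0$ and $\omega''(r)=2\int q'(\xi)q'(\xi+r)\,d\xi$. By \eqref{e.uniform}, $\|q'\|_{L^2}\le C$, so $\omega'$ and $\omega''$ are uniformly bounded. Also $K_{vv}\le(\beta\kappa)^{-1}$ for $s\in I$. It follows from (A2) that $\nu'\mapsto F_{\nu'}(q)$ is of class $C^1$. If $J$ has a finite second moment, the Hessian of this function is bounded, uniformly in $\nu$. Now
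\[
\zeta(\nu)\cdot\nu'\le\sigma(\nu')\le F_{\nu'}(q),\qquad\text{with equality at }\nu'=\nu .
\]
So $\sigma$ is differentiable at $\nu$, with $\nabla\sigma(\nu)=\zeta(\nu)$. Being convex and homogeneous, it is $C^1$ away from the origin. If the second moment is finite, $\sigma$ is also locally semiconcave there, and hence locally $C^{1,1}$.

Suppose instead that $\int h_i^2J=\infty$ for some $i$. For $|t|\le1$, \eqref{e.uniform} shows that the minimizer of $F_{(1,te_i)}$ satisfies $\omega(r)\ge C^{-1}r^2$ for $|r|\le1$. The local part of its energy is at least $\sigma(1,0)$. Therefore
\[
\sigma(1,te_i)-\sigma(1,0)\ge C^{-1}t^2\int_{|th_i|\le1}h_i^2J(h)\,dh .
\]
The left side is even in $t$ and is not $O(t^2)$. So $\sigma$ is not $C^{1,1}$ near $(1,0)$.

\smallskip
{\bf Step 2: Uniform convexity.} Let $\nu\neq\nu'$ be unit vectors, and use the calibration of $\nu=(c,\eta)$. Put
\[
u(y)=q_{\nu'}(\nu'\cdot y),\qquad f(y)=X(u(y))-\nu\cdot y .
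\]
By \eqref{e.gap}, the left side of \eqref{e.elliptic} equals $\int_\R\cD_1(u)\,d\xi$, which is at least $C^{-1}\int_{B_3}\cD_1(u)\,dy$.

Apply \eqref{e.uniform} to both waves. It shows that $X(u)$ is uniformly bounded on $B_{3+R_0}$, and that $\partial_\tau u$ and $q'$ are uniformly bounded. We have $\partial_\tau u-cq'(X(u))=q'(X(u))\,\partial_\tau f$, and $K_{vv}$ is bounded below for bounded $v$. Hence
\[
D^0(u,\partial_\tau u)\ge C^{-1}(\partial_\tau f)^2\qquad\text{on }B_3 .
\]
For $\alpha,\alpha',r$ in a fixed bounded set, \eqref{e.uniform} also gives
\[
D_r(q(\alpha),q(\alpha'))=\int_{\alpha+r}^{\alpha'}\big(q(m-r)-q(\alpha)\big)q'(m)\,dm\ge C^{-1}(\alpha'-\alpha-r)^2 .
\]
We take $\alpha=X(u(y))$, $\alpha'=X(u(y+(0,h)))$ and $r=h\cdot\eta$, so that $\alpha'-\alpha-r=\delta_hf(y)$. Thus $\cD_1(u)\ge C^{-1}[(\partial_\tau f)^2+N_f]$ on $B_3$, where $N_f$ is computed in the space variable.

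Let $e\in\R^{d+1}$ be a unit vector. Split the shift $r_0e$ into its time and space parts, and use Lemma~\ref{l.shift} for the latter. This gives
\[
\int_{B_1}|f(y+r_0e)-f(y)|^2dy\le C\int_{B_3}\cD_1(u)\,dy .
\]
Now choose $e=(\nu'-\nu)/|\nu'-\nu|$, for which $e\cdot\nu'=-e\cdot\nu=|\nu'-\nu|/2$. Since $X(u)$ is an increasing function of $\nu'\cdot y$,
\[
f(y+r_0e)-f(y)\ge-r_0\,e\cdot\nu=\tfrac12r_0|\nu'-\nu|\qquad\text{for all }y .
\]
This proves \eqref{e.elliptic}.\hfill$\Box$

\section{Main result}\label{s.main}

We now prove the $\Gamma$-convergence for arbitrary data. The functional $\bar V$ is defined by \eqref{e.Vbar} and \eqref{e.bdry}, where $\bar s(0,\cdot)$ and $\bar s(T,\cdot)$ are $BV$ traces.

\begin{theorem}\label{t.main}
Assume (A1)--(A3). Let $s_0:\T^d\to[-1,1]$ be measurable and let $g\in L^1(\T^d)$.
\begin{enumerate}[label=(\roman*)]
\item Every admissible sequence $s^\lambda$, $\lambda\to0$, with bounded cost has a subsequence converging in $L^1(\Omega)$ to an element of $BV(\Omega;\{\pm\fs\})$. If $s^\lambda\to\bar s\in BV(\Omega;\{\pm\fs\})$ in $L^1(\Omega)$, then
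\[
\liminf_{\lambda\to0}\cC^\lambda(s^\lambda)\ge\bar V(\bar s).
\]
\item For every $\bar s\in BV(\Omega;\{\pm\fs\})$ there are admissible $s^\lambda\to\bar s$ in $L^1(\Omega)$ with
\[
\limsup_{\lambda\to0}\cC^\lambda(s^\lambda)\le\bar V(\bar s).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.min}
We have $\inf\cC^\lambda\to\min\bar V$, and sequences of asymptotic minimizers subconverge in $L^1(\Omega)$ to minimizers of $\bar V$. Suppose in addition that $d\ge2$ and $\int|h|^2J<\infty$. Then the interface of any minimizer of $\bar V$ is a $C^{1,\alpha}$ hypersurface in $\Omega$, for some $\alpha>0$, outside a relatively closed set of zero $\cH^{d-2}$ measure. In particular, it has no interior singular points when $d=2$.
\end{corollary}

\begin{proof}
The first assertion is the usual consequence of (i) and (ii). For the second we use the following theorem of Figalli \cite{Figalli}. Let a positive one-homogeneous integrand on $\R^{d+1}$ be locally $C^{1,1}$ away from the origin and satisfy \eqref{e.elliptic}. Then any boundary that locally minimizes the associated surface energy is $C^{1,\alpha}$ outside a closed set of zero $\cH^{d-2}$ measure. A minimizer of $\bar V$ locally minimizes $\int_\Sigma\sigma(\nu)\,d\cH^d$ in $\Omega$, and $\sigma$ satisfies these hypotheses by Theorem~\ref{t.elliptic}.
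\end{proof}

\subsection{Compactness}
As in \cite{AB2,FKP}, the local terms control variation in time and the nonlocal term controls variation in space. We track the dependence on $\fs$, because Section~\ref{s.critical} needs an estimate that is uniform near the critical temperature. Let
\[
u=s/\fs,\qquad\eps=\lambda/\fs,\qquad G_0(u)=\frac12\int_0^u|1-r^2|\,dr .
\]
Since $\rho,\kappa\le1$ and $\rho^2-\kappa^2=\fs^2(1-u^2)$, we have
\begin{equation}\label{e.scaled}
W(s)\ge\frac{\hat J}2\fs^4G_0'(u)^2,\qquad G'(s)\ge\frac{\fs^2}\beta G_0'(u).
\end{equation}

\begin{proposition}\label{p.compact}
Let $E=\fs^{-3}\cG^\lambda(s)$ and $\chi=\mathbf 1_{\{s>0\}}$. For all $y\in\R^{d+1}$,
\[
\|u-(2\chi-1)\|_{L^2(\Omega)}^2\le C\eps E,\qquad\|\chi(\cdot+y)-\chi\|_{L^1(\Omega\cap(\Omega-y))}\le C(|y|+\eps)E,
\]
where $C$ depends only on $J$ and on an upper bound for $\beta$. Consequently, along any sequence with $\eps\to0$ and with $E$ and $\beta$ bounded, the functions $u$ subconverge in $L^1(\Omega)$ to an element of $BV(\Omega;\{\pm1\})$.
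\end{proposition}

\begin{proof}
The first estimate follows from \eqref{e.scaled} and $(|u|-1)^2\le(1-u^2)^2$.

Apply Lemma~\ref{l.shift} to $u(\tau,\lambda\,\cdot)$ and integrate. This gives $\|\delta_{\lambda h}u\|_{L^2}^2\le C\fs^2\eps E$ for $|h|\le r_0$. A spatial shift $k$ with $|k|\le\eps$ is a sum of at most $2/(r_0\fs)$ such shifts, so $\|\delta_ku\|_{L^2}^2\le C\eps E$. Together with the first estimate this yields $\|\delta_k\chi\|_{L^1}=\|\delta_k\chi\|_{L^2}^2\le C\eps E$. The triangle inequality in $L^1$ now gives the second estimate for all spatial shifts.

By \eqref{e.young} and \eqref{e.scaled}, $\int_\Omega|\partial_\tau G_0(u)|\le\beta E$. For real numbers $a,b$ we have
\[
|\mathbf 1_{\{a>0\}}-\mathbf 1_{\{b>0\}}|\le C\big[|G_0(a)-G_0(b)|+(|a|-1)^2+(|b|-1)^2\big].
\]
This gives the second estimate for time shifts.

The Kolmogorov--Riesz theorem yields compactness of $\chi$, and hence of $u$. The $L^1$ modulus of continuity of any limit is $O(|y|)$, so the limit belongs to $BV(\Omega)$.
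\end{proof}

\subsection{Proof of \emph{(i)} of Theorem \ref{t.main} by calibration}\label{s.liminf}
By Lemma~\ref{l.decomp}, $|\cC^\lambda-\cG^\lambda|\le\|g\|_{L^1}+C$. So Proposition~\ref{p.compact} gives the compactness.

For the lower bound we may assume that the lower limit is finite, and pass to a subsequence that realizes it. We may also assume that $s^\lambda\to\bar s$ a.e., and that $e_\lambda(s^\lambda)\,dy$ converges weakly-$*$ in $\Omega$ to a measure $\mu$. Let $\chi=\mathbf 1_{\{\bar s=\fs\}}$, so that $D\chi=\nu\,\cH^d|_\Sigma$.

Fix a unit vector $\nu_0=(c,\eta)$ and use its calibration. Let $u^\lambda$ be the truncation of $s^\lambda$ to $I$. For $0\le\varphi\in C_c^1(\Omega)$, the identity \eqref{e.calib} gives
\[
\int_\Omega\varphi\,e_\lambda(s^\lambda)\ge-\int_\Omega\partial_\tau\varphi\,\Pi(u^\lambda)+\frac12\int J(h)\int_\Omega\frac{\delta_{-\lambda h}\varphi}\lambda\,\phi_{h\cdot\eta}(u^\lambda)\,dy\,dh .
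\]
Here $\Pi(u^\lambda)\to\Pi(\fs)\chi$ and $\phi_r(u^\lambda)\to\phi_r(\fs)\chi$ boundedly a.e. By (A2) and dominated convergence,
\[
\int\varphi\,d\mu\ge-\int_\Omega\chi\,\zeta(\nu_0)\cdot\nabla\varphi=\int_\Sigma\varphi\,\zeta(\nu_0)\cdot\nu\,d\cH^d .
\]
So the density of $\mu$ with respect to $\cH^d|_\Sigma$ is at least $\zeta(\nu_0)\cdot\nu$ almost everywhere. Take the supremum over a countable dense set of directions $\nu_0$. By \eqref{e.support} and the continuity of $\zeta=\nabla\sigma$,
\begin{equation}\label{e.bulk}
\mu\ge\sigma(\nu)\,\cH^d|_\Sigma .
\end{equation}

For a.e.\ small $\delta>0$ we have $s^\lambda\to\bar s$ a.e.\ on the two slices $\tau=\delta$ and $\tau=T-\delta$. Let $\Omega_\delta=(\delta,T-\delta)\times\T^d$. We apply \eqref{e.line} on $(0,\delta)$ and on $(T-\delta,T)$. With Lemma~\ref{l.decomp} this gives
\[
\cC^\lambda(s^\lambda)\ge\int_{\T^d}V^{init}\big(s_0,s^\lambda(\delta,\cdot)\big)+\int_{\T^d}V^{end}\big(s^\lambda(T-\delta,\cdot),g\big)+\int_{\Omega_\delta}e_\lambda(s^\lambda).
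\]
As functions of $b$, both $V^{init}(a,b)$ and $V^{end}(b,g)$ have the modulus of continuity of $G$, uniformly in $a$ and $g$. So the first two terms pass to the limit $\lambda\to0$. By \eqref{e.bulk}, the lower limit of the third is at least $\int_{\Sigma\cap\Omega_\delta}\sigma(\nu)\,d\cH^d$. Finally let $\delta\to0$. The slices of $\bar s$ converge in $L^1$ to its traces, and (i) follows.\hfill$\Box$

\subsection{Proof of \emph{(ii)} of Theorem \ref{t.main} by an explicit construction}\label{s.limsup}

\subsubsection*{Step 1: Reduction to smooth interfaces}
Recall that strict convergence in $BV(\Omega)$ means convergence in $L^1$ together with convergence of the total variations. The functional $\bar V$ is continuous under strict convergence. For the surface term this is Reshetnyak's theorem \cite[Theorem 2.39]{AFP}, which applies because $\sigma$ is continuous. The boundary terms are affine in the traces with bounded coefficients, and the traces converge in $L^1$ by \cite[Theorem 3.88]{AFP}.

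Extend $\chi=\mathbf 1_{\{\bar s=\fs\}}$ to $(\R/2T\mathbb Z)\times\T^d$ by even reflection, and mollify it. By the coarea formula and Sard's theorem, suitable superlevel sets of the mollifications converge strictly to $\chi$ in $\Omega$. By a diagonal argument we may therefore assume that $\{\bar s=\fs\}=\{\psi>0\}\cap\Omega$, where $\psi$ is smooth and $0$ is a regular value of $\psi$, of $\psi(0,\cdot)$ and of $\psi(T,\cdot)$. It is then enough to construct a sequence for each $\delta\in(0,1)$, with an error that vanishes as $\delta\to0$.

\subsubsection*{Step 2: The interface}
By Proposition~\ref{p.exist} and scaling, each $y\in\overline\Sigma$ has a $C^1$ profile $q\in\bigcup_R\cA_R$ with
\[
F_{\nabla\psi(y)}(q)<\sigma(\nabla\psi(y))+\delta|\nabla\psi(y)| .
\]
By continuity the same profile works near $y$. We thus obtain finitely many $C^1$ profiles $q_i\in\cA_R$ and a Borel partition of $\Sigma$ into sets $\Sigma_i$, such that $q_i$ satisfies this inequality on $\Sigma_i$.

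Approximate the functions $\mathbf 1_{\Sigma_i}$, $\cH^d$-a.e.\ on $\Sigma$, by smooth $\alpha_i\ge0$ with $\sum\alpha_i\equiv1$. Set $Q(y,\xi)=\sum_i\alpha_i(y)q_i(\xi)$. By dominated convergence we can arrange that
\begin{equation}\label{e.Q}
\int_\Sigma\frac{F_{\nabla\psi(y)}(Q(y,\cdot))}{|\nabla\psi(y)|}\,d\cH^d\le\int_\Sigma\sigma(\nu)\,d\cH^d+C\delta,
\end{equation}
where $C$ depends only on $\Sigma$.

Let $w^\lambda(y)=Q(y,\psi(y)/\lambda)$. Then $w^\lambda=\bar s$ outside $\{|\psi|\le R\lambda\}$, and $\|\nabla w^\lambda\|_{L^1}$ is bounded. Writing $\xi=\psi(y)/\lambda$, we have for each fixed $h$
\[
\lambda\partial_\tau w^\lambda=\partial_\tau\psi\,\partial_\xi Q(y,\xi)+O(\lambda),\qquad w^\lambda(\tau,z+\lambda h)=Q(y,\xi+h\cdot\nabla_z\psi)+O(\lambda).
\]
Also $\delta_{\lambda h}w^\lambda$ vanishes unless $|\xi|\le R+C|h|$. For continuous $f$ with compact support in $\xi$, the coarea formula gives
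\[
\frac1\lambda\int_\Omega f(y,\psi/\lambda)\,dy\to\int_\Sigma\frac1{|\nabla\psi|}\int_\R f(y,\xi)\,d\xi\,d\cH^d .
\]
We apply this to the local terms of the energy, and to the nonlocal term for each $h$. The bound $\lambda^{-1}\|\delta_{\lambda h}w^\lambda\|_{L^2}^2\le2|h|\,\|\nabla w^\lambda\|_{L^1}$ and (A2) allow us to integrate in $h$. Hence $\cG^\lambda(w^\lambda)$ converges to the left side of \eqref{e.Q}.

\subsubsection*{Step 3: The boundary layers}
For $a\in[-1,1]$, let $\gamma^\pm(t,a)$ start at $a$, move toward $\pm\fs$ with speed $v_0(\gamma^\pm)+\delta$, and stay at $\pm\fs$ after arriving. It arrives by the time $\ell=2/\delta$, and it is Lipschitz in $(t,a)$. A change of variables gives
\[
\int_0^\ell\big[W(\gamma^\pm)+K(\gamma^\pm,\partial_t\gamma^\pm)\big]dt=\Big|\int_a^{\pm\fs}m_\delta(r)\,dr\Big|,\qquad m_\delta=\frac{W+K(\cdot,v_0+\delta)}{v_0+\delta}.
\]
By \eqref{e.young}, $m_\delta\to G'$ a.e.\ as $\delta\to0$. We have $W\le\hat Jv_0$ and $K(r,v)\le\beta^{-1}|v|\arsinh(|v|/\rho(r))$. So $m_\delta\le C(1+|\log\rho|)$, and $m_\delta\to G'$ in $L^1(-1,1)$.

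Set $s^\lambda=w^\lambda$ for $\ell\lambda\le\tau\le T-\ell\lambda$. For $0\le t\le\ell$, set $s^\lambda(\lambda t,z)=S^\lambda(t,z)$, where
\begin{equation}\label{e.layer}
S^\lambda(t,z)=\theta^\lambda(z)\,\gamma^+(t,s_0(z))+(1-\theta^\lambda(z))\,\gamma^-(t,s_0(z)),\qquad\theta^\lambda=\frac12\Big(1+\frac{w^\lambda(\ell\lambda,\cdot)}\fs\Big).
\end{equation}
Then $S^\lambda(0,\cdot)=s_0$ and $S^\lambda(\ell,\cdot)=w^\lambda(\ell\lambda,\cdot)$.

Outside a set $Z_\lambda\subset\{|\psi(0,\cdot)|\le C\lambda\}$, of measure $O(\lambda)$, we have $\theta^\lambda=\chi(0,\cdot)$. For $z\notin Z_\lambda$ the local energy of the layer is therefore at most
\[
|G(s_0(z))-G(\bar s(0,z))|+\|m_\delta-G'\|_{L^1}.
\]
For $z\in Z_\lambda$, the speed $|\partial_tS^\lambda|$ is bounded and $|S^\lambda|\le\max_\pm|\gamma^\pm|$. So the local energy density is at most $C(1+\sum_\pm|\log\rho(\gamma^\pm)|)$. Its integral over $0\le t\le\ell$ is bounded by a constant $C_\delta$, because $\gamma^\pm$ has speed at least $\delta$ until it arrives. Thus $Z_\lambda$ contributes $O(\lambda)$.

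The nonlocal energy of the layer is
\[
\frac14\int J(h)\,\|\delta_{\lambda h}S^\lambda\|_{L^2((0,\ell)\times\T^d)}^2\,dh .
\]
It tends to zero, since $S^\lambda$ is bounded and converges in $L^2$, and translations are continuous in $L^2$. No regularity of $s_0$ is needed here.

At the terminal time we use the same construction backward in time. We replace $s_0(z)$ by the minimizer $r$ in the definition of $V^{end}(\bar s(T,z),g(z))$, which is a measurable function of $z$ by Remark~\ref{r.explicit}. Since $K$ is even in $v$, the same estimates hold.

The resulting fields $s^\lambda$ are admissible and converge to $\bar s$ in $L^1(\Omega)$. By Lemma~\ref{l.decomp},
\[
\limsup_{\lambda\to0}\cC^\lambda(s^\lambda)\le\bar V(\bar s)+C\delta+2\|m_\delta-G'\|_{L^1}.
\]
A diagonal argument as $\delta\to0$ completes the proof.\hfill$\Box$

\section{The critical regime}\label{s.critical}

We now let $\beta=\beta_\lambda>1/\hat J$ depend on $\lambda$, and assume that
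\begin{equation}\label{e.regime}
\int|h|^2J(h)\,dh<\infty,\qquad\beta\hat J\to1,\qquad\eps=\lambda/\fs\to0 .
\end{equation}
In this regime the two wells merge, and $\eps$ is the width of the interface. Define the positive definite matrix $M$ and the Euclidean norm $|\cdot|_M$ by
\[
M=\frac1{2\hat J}\int J(h)\,h\otimes h\,dh,\qquad|(c,\eta)|_M=\sqrt{c^2+\eta\cdot M\eta}.
\]
Fix $u_0,u_T\in H^1(\T^d)\cap L^\infty(\T^d)$, and take data on the scale of the wells:
\[
s_0=\fs u_0,\qquad g=-\beta^{-1}\artanh(\fs u_T).
\]
We call $u$ admissible if $\fs u$ is admissible. The renormalized cost is
\[
\cE^\lambda(u)=\fs^{-3}\Big(\cC^\lambda(\fs u)-\int_{\T^d}\Big[g\,\fs u_T+\frac{\Phi(\fs u_T)-\Phi(\fs u_0)}{2\beta}\Big]dz\Big).
\]

\begin{theorem}\label{t.critical}
Under \eqref{e.regime}, statements (i) and (ii) of Theorem~\ref{t.main} hold for $\cE^\lambda$, with limits $\bar u\in BV(\Omega;\{\pm1\})$ and with the limit functional
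\[
\cE^0(\bar u)=\frac{2\hat J}3\int_\Sigma|\nu|_M\,d\cH^d+\hat J\int_{\T^d}\Big[|G_0(\bar u(0,\cdot))-G_0(u_0)|+|G_0(\bar u(T,\cdot))-G_0(u_T)|\Big]dz .
\]
\end{theorem}

Thus the limiting interfaces are area minimizing in the variables $(\tau,M^{-1/2}z)$, and the initial and terminal data enter symmetrically.

\begin{proof}
The function $r\mapsto gr+\Phi(r)/2\beta$ is minimal at $r=\fs u_T$, and its second derivative is at least $1/\beta$. By Lemma~\ref{l.decomp},
\begin{equation}\label{e.penalty}
\cE^\lambda(u)\ge\fs^{-3}\cG^\lambda(\fs u)+\frac1{2\beta\fs}\|u(T,\cdot)-u_T\|_{L^2}^2,
\end{equation}
with equality when $u(T,\cdot)=u_T$. So Proposition~\ref{p.compact} gives compactness. Moreover, $u^\lambda(T,\cdot)\to u_T$ in $L^2$ along sequences of bounded cost.

\smallskip
{\bf Lower bound.} We replace \eqref{e.calib} by an approximate calibration. Let $u$ be the truncation of $u^\lambda$ to $[-1,1]$. On this interval $|G_0''|\le1$, so for $a,b\in[-1,1]$ and $r\in\R$,
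\[
r\big(G_0(b)-G_0(a)\big)\le rG_0'(a)(b-a)+\frac{|r|}2(b-a)^2\le\frac{1+|r|}2(b-a)^2+\frac{r^2}2G_0'(a)^2 .
\]
Fix $R>0$ and $(c,\eta)$ with $|(c,\eta)|_M<1$. Take $r=\fs\,h\cdot\eta$, $a=u(\tau,z)$ and $b=u(\tau,z+\lambda h)$. Integrating against $J(h)/(2\fs\lambda)$ over $|h|\le R$, we get
\[
\frac12\int_{|h|\le R}J(h)\,(h\cdot\eta)\frac{\delta_{\lambda h}G_0(u)}\lambda\,dh\le\frac{1+\fs R|\eta|}{4\fs^3\lambda}\int J(h)\big(\delta_{\lambda h}(\fs u)\big)^2dh+\frac{\hat J\,\eta\cdot M\eta}{2\eps}G_0'(u)^2 .
\]
Next use $pv\le K+K^*$ with $p=\beta^{-1}c\,\fs^2G_0'(u)$ and $v=\lambda\fs\,\partial_\tau u$. This gives
\[
\frac c\beta\,\partial_\tau G_0(u)\le\frac{K(\fs u,\lambda\fs\,\partial_\tau u)}{\fs^3\lambda}+(1+o(1))\frac{\hat Jc^2}{2\eps}G_0'(u)^2 .
\]
We add these two inequalities. For small $\lambda$, the terms containing $G_0'(u)^2$ sum to at most $W(\fs u)/(\fs^3\lambda)$, by \eqref{e.scaled}. Hence
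\[
\frac c\beta\,\partial_\tau G_0(u)+\frac12\int_{|h|\le R}J(h)\,(h\cdot\eta)\frac{\delta_{\lambda h}G_0(u)}\lambda\,dh\le(1+o(1))\,\fs^{-3}e_\lambda(\fs u^\lambda),
\]
with $o(1)$ uniform in $\Omega$.

Let $\mu$ be a weak-$*$ limit of $\fs^{-3}e_\lambda(\fs u^\lambda)\,dy$. We integrate against a test function as in Section~\ref{s.liminf}, and let first $\lambda\to0$ and then $R\to\infty$. Since $G_0(1)-G_0(-1)=\frac23$, we obtain
\[
\mu\ge\tfrac23\hat J\,(c,M\eta)\cdot\nu\;\cH^d|_\Sigma .
\]
The supremum over a countable dense set of $(c,\eta)$ gives $\mu\ge\frac23\hat J|\nu|_M\,\cH^d|_\Sigma$.

By \eqref{e.young} and \eqref{e.scaled}, the rescaled energy in $(0,\delta)\times\T^d$ is at least
\[
\frac1\beta\int_{\T^d}|G_0(u^\lambda(\delta,\cdot))-G_0(u_0)|\,dz .
\]
The analogous bound holds in $(T-\delta,T)\times\T^d$, with $u^\lambda(T,\cdot)$ in place of $u_0$. We let $\lambda\to0$, using Fatou's lemma along a subsequence, and then let $\delta\to0$ as in Section~\ref{s.liminf}. This proves (i).

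\smallskip
{\bf Upper bound.} We have
\[
W(\fs u)=\frac{2\hat J\fs^4G_0'(u)^2}{(\rho+\kappa)^2},\qquad K(s,v)\le\frac{v^2}{2\beta\rho},\qquad\|\delta_{\lambda h}u\|_{L^2}\le\lambda\|h\cdot\nabla_zu\|_{L^2}.
\]
So, for uniformly bounded $u\in H^1(\Omega)$,
\begin{equation}\label{e.MM}
\fs^{-3}\cG^\lambda(\fs u)\le(1+o(1))\,\hat J\int_\Omega\Big[\frac{G_0'(u)^2}{2\eps}+\frac\eps2|\nabla u|_M^2\Big].
\end{equation}
It remains to find a recovery sequence for the local functional on the right, with traces $u_0$ and $u_T$. This is the Modica--Mortola problem with Dirichlet data; compare \cite{ORS}. The construction of Section~\ref{s.limsup} applies, with $\eps$ in place of $\lambda$ and $\pm1$ in place of $\pm\fs$, as follows.

Step 1 is unchanged. In Step 2 we replace $F_\nu(q)$ by $\frac12\int[G_0'(q)^2+|\nu|_M^2q'^2]\,d\xi$. The infimum of this functional over $C^1$ transitions that are constant outside a compact set is $\frac23|\nu|_M$.

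In Step 3 we let $\gamma^\pm$ move toward $\pm1$ with speed $G_0'+\delta$, and take $\ell=(1+\|u_0\|_\infty+\|u_T\|_\infty)/\delta$. The path from $a$ costs at most $|G_0(a)-G_0(\pm1)|+\delta(|a|+1)$. We use \eqref{e.layer} with $u_0$ at the initial time and with $u_T$ at the terminal time. The exceptional set has measure $O(\eps)$, and the integrands are bounded on it.

The only new term is the spatial gradient in the layers. Since $\gamma^\pm$ is Lipschitz in $a$, this term is bounded in the initial layer by
\[
C_\delta\,\eps^2\big(\|\nabla u_0\|_{L^2}^2+\|\nabla\theta^\lambda\|_{L^2}^2\big).
\]
This is $O(\eps)$, because $\nabla\theta^\lambda$ is of order $1/\eps$ and is supported on a set of measure $O(\eps)$. The terminal layer is handled in the same way. Now \eqref{e.MM}, the equality case of \eqref{e.penalty} and a diagonal argument prove (ii).
\end{proof}

\begin{remark}\label{r.range}
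The condition $\lambda/\fs\to0$ cannot be weakened. If $u_0=u_T=0$, the field $u\equiv0$ has $\cE^\lambda(u)=(1+o(1))\hat JT/(8\eps)$. This stays bounded when $\eps$ stays away from zero, so bounded cost no longer forces phase separation.
\end{remark}

\end{document}
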